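\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title[Optimal $q$-supercongruences]{Some optimal $q$-supercongruences from Watson's transformation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo and Schlosser gave a $q$-analogue, modulo $[n]\Phi_n(q)^2$, of a supercongruence of Long between a sum of sixth powers and a sum of fourth powers. Wei raised the modulus to $[n]\Phi_n(q)^3$ and, with a double series on the right-hand side, to $[n]\Phi_n(q)^4$. We obtain the modulus $[n]\Phi_n(q)^5$ with single sums only, and we determine the sum of sixth powers modulo $[n]^6$. More generally, every combination of averaged truncations with $K$ vanishing moments satisfies an explicit congruence of this kind modulo $\Phi_n(q)^{2K+6}$. For each $K$, this exponent is best possible among congruences whose coefficients are rational functions of $n$ and $q^n$. The proofs use Watson's transformation at infinitely many values of a parameter, polynomial reduction, and asymptotics at roots of unity.
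\end{abstract}

\maketitle

\section{Introduction}

The last of the supercongruences conjectured by Van Hamme \cite[(M.2)]{Hamme} states that, for every odd prime $p$,
\[
\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\equiv a(p)\pmod{p^3},
\]
where $(x)_k=x(x+1)\cdots(x+k-1)$ and $a(p)$ is the $p$-th Fourier coefficient of $\eta(2z)^4\eta(4z)^4$. It was proved by Kilbourn \cite{Kilbourn}. Long \cite{Long} then showed that
\begin{equation}\label{eq:long}
\sum_{k=0}^{(p-1)/2}(4k+1)\frac{(\frac12)_k^6}{k!^6}\equiv
p\sum_{k=0}^{(p-1)/2}\frac{(\frac12)_k^4}{k!^4}\pmod{p^4}\quad\text{for $p>3$.}
\end{equation}

We use the standard notation $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a,b,\dots;q)_k=(a;q)_k(b;q)_k\cdots$, and write $[n]=(1-q^n)/(1-q)$. The $n$-th cyclotomic polynomial is $\Phi_n(q)$. Two rational functions are congruent modulo a polynomial if it divides, in $\Q[q]$, the numerator of their reduced difference. Put
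\[
S(M)=\sum_{k=0}^M[4k+1]\frac{(q;q^2)_k^6}{(q^2;q^2)_k^6}q^k,\qquad
T(M)=\sum_{k=0}^M\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}.
\]
Throughout, $n>1$ is odd and $m=(n-1)/2$.

For $M=m$ or $n-1$, Guo and Schlosser \cite[Thm.~2.1]{GS} proved the following partial $q$-analogue of \eqref{eq:long}:
\begin{equation}\label{eq:GS}
S(M)\equiv[n]q^{-m}T(m)\pmod{[n]\Phi_n(q)^2}.
\end{equation}
They asked for a complete $q$-analogue, and Wei \cite[Cor.~2.2]{Wei1} supplied one:
\begin{equation}\label{eq:wei1}
S(M)\equiv[n]q^{-m}\Big(1+\frac{(n^2-1)(1-q^n)^2}{24}\Big)T(m)\pmod{[n]\Phi_n(q)^3}.
\end{equation}
The largest modulus known to us is also due to Wei \cite[Thm.~3.1 with $d=2$, $r=c=1$]{Wei2}. Modulo $[n]\Phi_n(q)^4$,
\begin{equation}\label{eq:wei2}
S(M)\equiv[n]q^{-m}\sum_{k=0}^m\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4}q^{2k}
\bigg(1-[n]^2(2-q^n)\sum_{j=1}^{2k}\frac{q^j}{[j]^2}\bigg).
\end{equation}
Karmakar and Jana \cite{KJ} recently added a shift parameter to \eqref{eq:wei2} modulo $\Phi_n(q)^5$.

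Our aim is to find out how far the relation between the truncations of $S$ and $T$ extends. As in \cite{GS}, the starting point is Watson's transformation \cite[Appendix~(III.18)]{GR}:
\begin{align}
&\sum_{k=0}^N\frac{(1-aq^{2k})(a,b,c,d,e,q^{-N};q)_k}{(1-a)(q,aq/b,aq/c,aq/d,aq/e,aq^{N+1};q)_k}
\Big(\frac{a^2q^{N+2}}{bcde}\Big)^k\notag\\
&\qquad=\frac{(aq,aq/de;q)_N}{(aq/d,aq/e;q)_N}
\sum_{k=0}^N\frac{(aq/bc,d,e,q^{-N};q)_k}{(q,aq/b,aq/c,deq^{-N}/a;q)_k}q^k.\label{eq:watson}
\end{align}

\section{The main results}

Our first result strengthens \eqref{eq:GS} by three powers of $\Phi_n(q)$.

\begin{theorem}\label{thm:first}
Let $n>1$ be odd, and let $M=(n-1)/2$ or $n-1$. Then, modulo $[n]\Phi_n(q)^5$,
\begin{align}
S(M)&\equiv[n]q^{(1-n)/2}\bigg(1-\frac{(1-q^n)^2}{24q^n}+\frac{(73n^4+27)(1-q^n)^4}{5760q^{2n}}\bigg)\notag\\
&\quad\times\frac{55\,T(\frac{n-1}2)-26\,T(n-1)-16\,T(\frac{3n-1}2)}{12}.\label{eq:first}
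\end{align}
\end{theorem}

Recall that $(-q;q)_k^2(q;q^2)_k/(q^2;q^2)_k$ is a $q$-binomial coefficient, so it lies in $\mathbb Z[q]$. We may therefore take $n=p^r$ in \eqref{eq:first}, clear denominators and put $q=1$. With $c_k=(\frac12)_k/k!$, this gives the following extension of \eqref{eq:long}.

\begin{corollary}
Let $p>5$ be a prime and $r\geqslant1$. Then, modulo $p^{r+5}$,
\[
\sum_{k=0}^{(p^r-1)/2}(4k+1)c_k^6\equiv\frac{p^r}{12}
\Bigg(55\sum_{k=0}^{(p^r-1)/2}c_k^4-26\sum_{k=0}^{p^r-1}c_k^4-16\sum_{k=0}^{(3p^r-1)/2}c_k^4\Bigg).
\]
\end{corollary}

To reach arbitrary powers of $\Phi_n(q)$, we combine several truncations on the left-hand side as well. For $N\geqslant0$ let
\[
\bar S_N=\frac{S(Nn+m)+S(Nn+n-1)}2,\qquad \bar T_N=\frac{T(Nn+m)+T(Nn+n-1)}2.
\]
Put
\[
L=\log q^n,\qquad \phi=[n]q^{-m}\frac{L/2}{\sinh(L/2)}.
\]
In a congruence modulo $\Phi_n(q)^e$, a function of $L$ stands for its expansion in powers of $1-q^n$, cut off at the $e$-th power. Define $\gamma_j,\delta_j\in\Q$ by
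\[
\frac{z^2}{\sinh^2z}=\sum_{j\geqslant0}\gamma_jz^{2j},\qquad
\frac{z^2\cosh z}{\sinh^2z}=\sum_{j\geqslant0}\delta_jz^{2j}.
\]
Thus $\gamma_1=-\frac13$, $\gamma_2=\frac1{15}$, $\delta_1=\frac16$ and $\delta_2=-\frac7{120}$.

To finitely supported rational sequences $(a_N)$ and $(b_N)$ we attach two linear forms on polynomials $Q(y)$,
\[
\mu(Q)=\sum_Na_N\sum_{l=0}^Nc_l^6Q(4l+1),\qquad
\nu(Q)=\sum_Nb_N\sum_{l=0}^Nc_l^4Q(4l+1),
\]
and the \emph{moments}
\begin{align*}
\mu_j&=\sum_Na_N(4N+2)^6c_N^6(4N+3)^{2j},\\
\nu_j&=\sum_Nb_N(4N+2)^4c_N^4(4N+3)^{2j+1}.
\end{align*}
None of these depends on $n$ or $q$.

\begin{theorem}\label{thm:second}
Let $K\geqslant0$, and suppose that $\mu_j=0$ for $0\leqslant j<K$. Then there are unique rational numbers $b_0,\dots,b_{K+1}$ such that
\begin{equation}\label{eq:b}
\nu(1)=\mu(y),\qquad \nu(2y^2+1)=-\mu(y^3),\qquad \nu_j=0\quad(0\leqslant j<K).
\end{equation}
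For every odd $n>1$ we have, modulo $\Phi_n(q)^{2K+6}$,
\[
\sum_Na_N\bar S_N\equiv\phi\,\Bigg(\sum_{N=0}^{K+1}b_N\bar T_N
+\frac{\delta_{K+2}\mu_K-\gamma_{K+2}\nu_K}{8K+12}\Big(\frac{nL}4\Big)^{2K+4}\bar T_0\Bigg).
\]
\end{theorem}

Every nonzero sequence $(a_N)$ has a first nonzero moment $\mu_K$, and every $K$ occurs. For example, Lagrange interpolation shows that the weights
\[
a_N=\frac1{(4N+2)^6c_N^6}\prod_{\substack{0\leqslant J\leqslant K\\ J\neq N}}\frac1{(4N+3)^2-(4J+3)^2}\qquad(0\leqslant N\leqslant K)
\]
have $\mu_0=\dots=\mu_{K-1}=0$ and $\mu_K=1$. For $K=0$ there is no hypothesis, and the theorem applies to a single truncation.

\begin{corollary}\label{cor:all}
Let $N\geqslant0$ and $Nn+m\leqslant M<Nn+n$. Put $\sigma_e=\sum_{l=0}^N(4l+1)^ec_l^6$. Then, modulo $\Phi_n(q)^6$,
\begin{align*}
S(M)\equiv\phi\,\bigg(&\frac{99\sigma_1+17\sigma_3}{48}\bar T_0-\frac{3\sigma_1+\sigma_3}3\bar T_1\\
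&+\frac{117\sigma_1+43\sigma_3-14(2N+1)^6c_N^6}{11520}\,n^4L^4\,\bar T_0\bigg).
\end{align*}
\end{corollary}

For $M=(n-1)/2$ or $n-1$, the corollary can be used with any divisor $d>1$ of $n$ in place of $n$. Hence it determines $S(M)$ modulo $[n]^6$.

It is natural to hope that further truncations of $T$ would lead to larger moduli. Our last theorem shows that they do not.

\begin{theorem}\label{thm:third}
Suppose that $\mu_j=0$ for $0\leqslant j<K$ and that $\mu_K\neq0$. Let $C_1,\dots,C_J\in\Q(X,Y)$ be arbitrary. Then, for all sufficiently large odd $n$,
\begin{equation}\label{eq:third}
\sum_Na_N\bar S_N\not\equiv[n]q^{-m}\sum_{j=1}^JC_j(n,q^n)\,T\big(\lfloor\tfrac{jn-1}2\rfloor\big)\pmod{\Phi_n(q)^{2K+7}}.
\end{equation}
The same holds modulo $\Phi_n(q)^7$ with $S(m)$ or $S(n-1)$ on the left-hand side.
\end{theorem}

In this sense the powers of $\Phi_n(q)$ in Theorems~\ref{thm:first} and \ref{thm:second} are optimal.

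Several ideas in the proofs come from earlier work. Inserting a parameter that makes the series terminate is the creative microscoping of Guo and Zudilin \cite{GZ1}, and many specializations of such a parameter are used at once in \cite{Guo,GZ2}. The case of \eqref{eq:watson} that we need, and the reflection $k\mapsto m-k$, are those of \cite[Sec.~3]{GS}. Cutting a hypergeometric sum into blocks goes back to Dwork \cite{Dwork}; see also \cite{LTYZ}. The symmetric reduction of polynomials modulo telescoping terms is that of Hou, Mu and Zeilberger \cite{HMZ}.

In Section~\ref{sec:expand} we expand the summands at a root of unity. In Section~\ref{sec:watson} we use infinitely many terminating cases of \eqref{eq:watson} to obtain an identity that holds to all orders. Theorems~\ref{thm:first} and \ref{thm:second} are deduced from it in Section~\ref{sec:proofs}, and Theorem~\ref{thm:third} is proved in Section~\ref{sec:opt}. Section~\ref{sec:concl} contains some remarks and problems.

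\section{Expansion of the summands at a root of unity}\label{sec:expand}

Fix a primitive $n$-th root of unity $\zeta$ and put $q=\zeta e^{L/n}$. A congruence modulo $\Phi_n(q)^e$ with rational coefficients holds if and only if its two sides differ by $O(L^e)$.

Let $\alpha$ and $y$ be indeterminates, and put
\[
t=Ly/2,\qquad z=nt/2,\qquad y_l=4l+1,\qquad \cR=\C[\alpha^2][[L,t]].
\]
The ring $\cR$ consists of the series $\sum_dQ_dL^d$ with $Q_d\in\C[\alpha^2,y]$ and $\deg_yQ_d\leqslant d$. The ideal $L\cR$ consists of those with $\deg_yQ_d<d$. The substitutions $y\mapsto\pm y+c$ are automorphisms of $\cR$, and an element fixed by $y\mapsto y+4$ is independent of $y$.

For $\beta,\beta'\in\{0,\alpha\}$, let $D_\beta(x)=x+x^{-1}-2\cosh\beta L$ and
\[
v_k^{\beta,\beta'}=\prod_{j=1}^k\frac{D_\beta(q^{2j-1})}{D_{\beta'}(q^{2j})},\qquad
w_l^{\beta,\beta'}=\prod_{j=1}^l\frac{(2j-1)^2-\beta^2}{4j^2-\beta'^2}.
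\]
We write $D=D_0$. Note that $w_l^{0,0}=c_l^2$. When $\alpha$ is specialized to an odd integer,
\[
v_k^{\beta,\beta'}=\frac{(q^{1+\beta n},q^{1-\beta n};q^2)_k}{(q^{2+\beta'n},q^{2-\beta'n};q^2)_k}q^k.
\]
Finally, put
\[
q_j(y)=q^je^{L(y-1)/2},\qquad
\rho_r(y)=\frac{D_\beta(q_{2r-1})}{D_{\beta'}(q_{2r})},\qquad
\lambda(y)=\frac{(y+1)^2-4\beta^2}{(y+3)^2-4\beta'^2}.
\]

\begin{lemma}\label{lem:V}
There are elements $V_r=V_r^{\beta,\beta'}(y)$, $r\in\mathbb Z$, of the fraction field of $\cR$ which satisfy
\begin{equation}\label{eq:rec}
V_r=\rho_rV_{r-1},\qquad V_{r+n}(y)=\lambda(y)V_r(y+4),
\end{equation}
and have the following properties.
\begin{itemize}
\item[(i)] Up to a unit of $\cR$, the element $V_r$ equals $1$ for $0\leqslant r\leqslant m$, equals $L^2((y+1)^2-4\beta^2)$ for $m<r<n$, and equals $L^2((y-1)^2-4\beta'^2)$ for $-m\leqslant r<0$.
\item[(ii)] If $l\geqslant0$, $-m\leqslant r<n$ and $ln+r\geqslant0$, then $v_{ln+r}^{\beta,\beta'}=w_l^{\beta,\beta'}V_r(y_l)$.
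\item[(iii)] If $\beta=\beta'$, then $V_{m-r}(-y)=V_r(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $q_j\equiv\zeta^je^t\pmod{L\cR}$, so $D_\beta(q_j)$ is a unit if $n\nmid j$. If $j=hn$, then $D_\beta(q_j)$ is $L^2((y-1+2h)^2/4-\beta^2)$ times a unit congruent to $D(e^t)/t^2$ modulo $L\cR$. For $1\leqslant r\leqslant n$, both $2r-1$ and $2r$ run through all residues modulo $n$. Therefore
\[
\Psi=\rho_1\cdots\rho_n/\lambda\in1+L\cR.
\]
Summing a polynomial raises its degree by one. So there is a unique $\Lambda\in\cR$ with $\Lambda(y+4)-\Lambda(y)=\log\Psi$ and $\Lambda(1)=0$. Put $V_0=\exp\Lambda$, and define the other $V_r$ by the first relation in \eqref{eq:rec}. The second relation holds for $r=0$, and hence for all $r$, because $\rho_{r+n}(y)=\rho_r(y+4)$.

Property (i) follows from the above description of $D_\beta(q_j)$. Property (ii) follows by induction, since $V_0(1)=1$, $\rho_r(y_l)=v_{ln+r}/v_{ln+r-1}$ and $\lambda(y_l)=w_{l+1}/w_l$.

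Now let $\beta=\beta'$. From $q_j(-y)=1/q_{n-j}(y)$ we get $\rho_{m+1-r}(-y)=1/\rho_r(y)$. Hence $C(y)=V_{m-r}(-y)/V_r(y)$ does not depend on $r$, and by (i) it is a unit. Replacing $r$ by $r+n$ and using $\lambda(-y-4)=1/\lambda(y)$, we find that $C(y+4)=C(y)$. Replacing $r$ by $m-r$ gives $C(y)C(-y)=1$. Thus $C=\pm1$. Its constant term is $\prod_{j=1}^mD(\zeta^{2j-1})/D(\zeta^{2j})$, which equals $1$ because $D(\zeta^j)=D(\zeta^{n-j})$.
\end{proof}

From now on, $V_r$ without superscripts means $V_r^{0,0}$. We also need its expansion in powers of $L$ with $t$, rather than $y$, held fixed. Put
\[
P(X)=\prod_{j=1}^m\frac{D(\zeta^{2j}X)}{D(\zeta^{2j})},\qquad
U_r(t)=\frac{nP(\zeta^{2r}e^t)}{2\sinh z}.
\]

\begin{lemma}\label{lem:top}
There is a rational function $\varrho(X)$, all of whose poles on the Riemann sphere are $n$-th roots of unity, such that in $\C((t))[[L]]$,
\[
\frac{V_r}t\equiv U_r+L\Big(\frac{2r-m}nU_r'+\varrho(\zeta^{2r}e^t)U_r\Big)\pmod{L^2}.
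\]
\end{lemma}

\begin{proof}
Since $\rho_r(y)\rho_{r-m}(y+2)=D(q_{2r-1})/D(q_{2r+1})$, the expression
\begin{equation}\label{eq:half}
\frac{V_r(y)V_{r-m}(y+2)D(q_{2r+1}(y))}{(t+L/2)^2}
\end{equation}
does not depend on $r$. Taking $r=m$ shows that it is a unit of $\cR$. Replacing $r$ by $r+n$ and using $\lambda(y)\lambda(y+2)=(y+1)^2/(y+5)^2$ shows that it is fixed by $y\mapsto y+4$. So \eqref{eq:half} lies in $\C[[L]]$.

At $L=0$, the first relation in \eqref{eq:rec} gives $V_r/V_0=P(\zeta^{2r}e^t)/P(e^t)$. Moreover, $P(X)P(\zeta X)D(\zeta X)$ is a constant multiple of $D(X^n)$. By \eqref{eq:half}, the square of $V_0/P(e^t)$ at $L=0$ is therefore a constant multiple of $z^2/\sinh^2z$. As $V_0$ has constant term $1$, we get $V_r=tU_r$ at $L=0$.

Next, put $\ell_r=U_r'/U_r$, and define $\varrho_r(t)$ by
\[
V_r\equiv tU_r\Big(1+L\Big(\frac{2r-m}n\ell_r+\varrho_r\Big)\Big)\pmod{L^2}.
\]
The second relation in \eqref{eq:rec} gives $\varrho_{r+n}=\varrho_r$. Observe that
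\[
q_{2r+1}=\zeta^{2r+1}\exp\Big(t+\Big(\frac{2r-m}n+\frac1{2n}\Big)L\Big),
\]
and that $D(\zeta^{2r+1}e^t)$ has logarithmic derivative $-\ell_r-\ell_{r-m}$. Taking the coefficient of $L$ in the logarithm of \eqref{eq:half}, we obtain
\[
\varrho_r+\varrho_{r-m}=C+\frac{\ell_r-\ell_{r-m}}{2n},
\]
where $C\in\C$ is independent of $r$. Since $n$ is odd,
\[
2\varrho_r=\sum_{j=0}^{n-1}(-1)^j(\varrho_{r-jm}+\varrho_{r-(j+1)m}).
\]
Finally, $\ell_r$ is the value at $X=\zeta^{2r}e^t$ of
\[
\frac{XP'(X)}{P(X)}-\frac n2\,\frac{X^n+1}{X^n-1},
\]
whose only poles are $n$-th roots of unity. The lemma follows.
\end{proof}

\section{An identity of power series from Watson's transformation}\label{sec:watson}

We use the weighted sum
\[
\psum_r=\frac12\sum_{r=-m}^{-1}+\sum_{r=0}^m+\frac12\sum_{r=m+1}^{n-1}.
\]
It is invariant under $r\mapsto m-r$ and gives total weight $1$ to each residue modulo $n$. With $x_r=q^{2r-m}e^t$, define
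\[
F^\alpha(y)=\psum_r(x_r-x_r^{-1})V_r^2V_r^{\alpha,\alpha},\qquad
G^\alpha(y)=\psum_rV_rV_r^{\alpha,0}.
\]
These are elements of $\cR$. We denote their values at $\alpha=0$ by $F$ and $G$. Since $x_{m-r}(-y)=1/x_r(y)$, Lemma~\ref{lem:V}(iii) shows that $F^\alpha$ is odd in $y$ and that $G$ is even. In particular, $F^\alpha/L\in\C[\alpha^2,y][[L]]$.

Put $q^{1/2}=q^{-m}e^{L/2}$. Then $x_r(y_l)=q^{2(ln+r)+1/2}$ and $\phi=L/(q^{1/2}-q^{-1/2})$, so $\phi$ has a simple zero at $L=0$. As $V_r(1)=0$ for $-m\leqslant r<0$, Lemma~\ref{lem:V}(ii) gives
\begin{equation}\label{eq:blocks}
\bar S_N=\frac\phi L\sum_{l=0}^Nc_l^6F(y_l),\qquad \bar T_N=\sum_{l=0}^Nc_l^4G(y_l).
\end{equation}

Let $\alpha$ be a positive odd integer. In \eqref{eq:watson}, replace $q$ by $q^2$ and take $a=b=c=d=q$, $e=q^{1+\alpha n}$ and $N=(\alpha n-1)/2$. The result is
\[
\sum_{k\geqslant0}[4k+1]q^{-2k}(v_k^{0,0})^2v_k^{\alpha,\alpha}
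=[\alpha n]q^{(1-\alpha n)/2}\sum_{k\geqslant0}v_k^{0,0}v_k^{\alpha,0}.
\]
Write $A_l=c_l^4w_l^{\alpha,\alpha}$ and $B_l=c_l^2w_l^{\alpha,0}$. These numbers are nonzero exactly for $l\leqslant(\alpha-1)/2$. After multiplication by $q^{1/2}-q^{-1/2}$, the last identity becomes
\begin{equation}\label{eq:micro}
\sum_{l\geqslant0}A_lF^\alpha(y_l)=2\sinh(\alpha L/2)\sum_{l\geqslant0}B_lG^\alpha(y_l).
\end{equation}

We wish to pass from odd values of $\alpha$ to $\alpha=0$. For a polynomial $H$, put
\begin{align*}
\nabla_6^\alpha H&=(y+1)^4((y+1)^2-4\alpha^2)H(y+2)\\
&\quad-(y-1)^4((y-1)^2-4\alpha^2)H(y-2),\\
\nabla_4^\alpha H&=(y+1)^2((y+1)^2-4\alpha^2)H(y+2)-(y-1)^4H(y-2),
\end{align*}
and omit the superscript when $\alpha=0$. The operators $\nabla_6^\alpha$ and $\nabla_4$ reverse parity, and
\begin{equation}\label{eq:lead}
\nabla_6^\alpha y^j=(4j+12)y^{j+5}+\cdots,\qquad \nabla_4y^j=(4j+8)y^{j+3}+\cdots.
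\end{equation}
By telescoping, $\sum_lA_l(\nabla_6^\alpha H)(y_l)$ and $\sum_lB_l(\nabla_4^\alpha H)(y_l)$ vanish for odd $\alpha>0$. In the same way,
\begin{equation}\label{eq:moments}
\mu(\nabla_6y^{2j})=\mu_j,\qquad \nu(\nabla_4y^{2j+1})=\nu_j.
\end{equation}

\begin{lemma}\label{lem:two}
For every positive odd integer $\alpha$,
\[
\sum_lA_ly_l=\alpha\sum_lB_l,\qquad
\sum_lA_ly_l^3=\alpha\sum_lB_l\big(2\alpha^2(y_l+1)-2y_l^2-1\big).
\]
\end{lemma}

\begin{proof}
Put $\pi_j(l)=(-l)_j(l+\frac12)_j$, $\chi(s)=s(s^2-\alpha^2/4)$ and
\[
W_j=\sum_ly_lc_l^2w_l^{\alpha,\alpha}\pi_j(l).
\]
The sequence $\Theta_l=c_l^2w_l^{\alpha,\alpha}\pi_j(l)\chi(l)(l-j)$ satisfies
\[
\Theta_{l+1}=c_l^2w_l^{\alpha,\alpha}\pi_j(l)\chi(l+\tfrac12)(l+j+\tfrac12),
\]
and so
\[
2(\Theta_{l+1}-\Theta_l)=y_lc_l^2w_l^{\alpha,\alpha}\big(\chi(j+\tfrac12)\pi_j(l)-(j+1)\pi_{j+1}(l)\big).
\]
Hence $(j+1)W_{j+1}=\chi(j+\frac12)W_j$. Dougall's ${}_5F_4$ sum, which is the limit $q\to1$ of the case $bc=aq$ of \eqref{eq:watson}, gives
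\[
W_0=\frac{(\frac32)_N(-N)_N}{N!\,(\frac12-N)_N}=\alpha,\qquad N=\frac{\alpha-1}2.
\]
Thus $(\frac12)_jW_j/j!^3=\alpha B_j$. By the Pfaff--Saalsch\"utz sum, $c_l^2=\sum_j(\frac12)_j\pi_j(l)/j!^3$. Interchanging the summations proves the first identity.

Since $y_l^2\pi_j(l)=y_j^2\pi_j(l)-16\pi_{j+1}(l)$, we get in the same way
\[
\sum_lA_ly_l^3=\alpha\sum_jB_j\Big(y_j^2-\frac{16\chi(j+\frac12)}{j+1}\Big).
\]
The second identity now follows from the relations
\begin{gather*}
\frac{B_j\chi(j+\frac12)}{j+1}=2B_j\chi(j+\tfrac12)-2B_{j+1}(j+1)^3,\\
32\big(\chi(j+\tfrac12)-j^3\big)=3y_j^2+1-2\alpha^2(y_j+1).\qedhere
\end{gather*}
\end{proof}

The next lemma says that telescoping accounts for all polynomial relations among the sums with weights $B_l$.

\begin{lemma}\label{lem:inj}
Let $Q\in\C[\alpha^2,y]$, and suppose that $\sum_lB_lQ(y_l)=0$ for all positive odd $\alpha$. Then $Q=\nabla_4^\alpha H$ for some $H\in\C[\alpha^2,y]$.
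\end{lemma}

\begin{proof}
For a rational function $R(y)$ with finite poles only in $\{3,7,11,\dots\}$, put
\[
\cL R(y)=\frac{(y+1)^2}4R(y)-\frac{(y-1)^4}{4(y-3)^2}R(y-4).
\]
The relation $\alpha^2w_l^{\alpha,0}=(2l+1)^2w_l^{\alpha,0}-(2l+2)^2w_{l+1}^{\alpha,0}$ gives
\[
\alpha^2\sum_lB_lR(y_l)=\sum_lB_l\,\cL R(y_l).
\]
Write $Q=\sum_{j=0}^d\alpha^{2j}Q_j(y)$ and put $R=\sum_j\cL^jQ_j$. Then $\sum_lB_lR(y_l)=0$ for $\alpha=1,3,5,\dots$. This is a triangular system for the values $R(y_l)$, so $R=0$. If $d=0$, we conclude that $Q=0$.

Let $d\geqslant1$. The finite poles of $\cL^jQ_j$ lie in $\{3,7,\dots,4j-1\}$. If $(y+1)^2$ did not divide $Q_d$, then $\cL Q_d$ would have a pole at $3$, and inductively $\cL^dQ_d$ would have a pole at $4d-1$. No other term of $R$ could cancel it. Therefore $Q_d=(y+1)^2H(y+2)$ for some $H\in\C[y]$. The polynomial $Q+\frac14\alpha^{2d-2}\nabla_4^\alpha H$ satisfies the hypothesis and has smaller degree in $\alpha^2$. Induction on $d$ completes the proof.
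\end{proof}

We can now prove the identity behind all our congruences. Its point is that the same two series $s_1$ and $s_3$ occur in both formulas.

\begin{theorem}\label{thm:key}
There are $s_1,s_3\in\C[[L]]$ and $H_6,H_4\in\C[y][[L]]$, with $H_6$ even and $H_4$ odd in $y$, such that
\[
F/L=s_1y+s_3y^3+\nabla_6H_6,\qquad G=s_1-s_3(2y^2+1)+\nabla_4H_4.
\]
\end{theorem}

\begin{proof}
Apply \eqref{eq:lead} to the coefficient of each power of $L$ in $F^\alpha/L$. This gives
\[
F^\alpha/L=s_1^\alpha y+s_3^\alpha y^3+\nabla_6^\alpha H^\alpha,
\]
with $s_1^\alpha,s_3^\alpha\in\C[\alpha^2][[L]]$ and with $H^\alpha\in\C[\alpha^2,y][[L]]$ even in $y$. Consider
\[
\frac{\sinh(\alpha L/2)}{\alpha L/2}\,G^\alpha-s_1^\alpha-s_3^\alpha\big(2\alpha^2(y+1)-2y^2-1\big).
\]
By \eqref{eq:micro} and Lemma~\ref{lem:two}, the coefficient of each power of $L$ in this series satisfies the hypothesis of Lemma~\ref{lem:inj}. So the series lies in $\nabla_4^\alpha\,\C[\alpha^2,y][[L]]$. Putting $\alpha=0$ gives both formulas. The series $H_4$ is odd because $G$ is even, while $\nabla_4$ is injective and reverses parity.
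\end{proof}

\section{Proofs of Theorems \ref{thm:first} and \ref{thm:second}}\label{sec:proofs}

Write
\[
\frac FL=\sum_{j\geqslant0}f_jy^{2j+1},\quad G=\sum_{j\geqslant0}g_jy^{2j},\quad
H_6=\sum_{j\geqslant0}h_jy^{2j},\quad H_4=\sum_{j\geqslant0}h_j'y^{2j+1}.
\]
Since $F,G\in\cR$, both $f_j$ and $g_j$ are $O(L^{2j})$. We compare degrees in Theorem~\ref{thm:key} by means of \eqref{eq:lead}. This shows that $h_j$ and $h_j'$ are $O(L^{2j+4})$, and then that
\begin{gather}
h_j=\frac{f_{j+2}}{8j+12}+O(L^{2j+6}),\qquad h_j'=\frac{g_{j+2}}{8j+12}+O(L^{2j+6}),\label{eq:h}\\
f_0-f_1=g_0+O(L^4),\qquad 2f_1=-g_1+O(L^4).\label{eq:low}
\end{gather}
Let $\tau$ be the constant term of $g_0$. By \eqref{eq:blocks}, it is also the constant term of $\bar T_0$.

\begin{lemma}\label{lem:trace}
We have
\begin{equation}\label{eq:trace}
\begin{gathered}
\sum_{r\bmod n}P(\zeta^{2r}e^t)^2=\tau,\\
\sum_{r\bmod n}(\zeta^{2r-m}e^t-\zeta^{m-2r}e^{-t})P(\zeta^{2r}e^t)^3=\frac{2\tau}n\sinh2z.
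\end{gathered}
\end{equation}
Moreover, there are complex numbers $\eta_j$ and $\theta_j$ such that
\begin{equation}\label{eq:tilde}
\begin{aligned}
\tilde g_j&:=g_j-\gamma_j(nL/4)^{2j}g_0=\eta_jL^{2j+1}+O(L^{2j+2}),\\
\tilde f_j&:=f_j-\delta_j(nL/4)^{2j}g_0=\theta_jL^{2j+1}+O(L^{2j+2}).
\end{aligned}
\end{equation}
They satisfy $\eta_0=\theta_0=0$ and $\theta_1=-\eta_1/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top}, the values of $G$ and $F$ at $L=0$, with $t$ fixed, are the two sums in \eqref{eq:trace} multiplied by $(z/\sinh z)^2$ and $(z/\sinh z)^3$, respectively. The exponents of $X$ in $P(X)$ lie between $-m$ and $m$, and summation over $r$ keeps only the exponents divisible by $n$. As $2m<n$, the first sum is constant, and so equals $\tau$. As $3m+1<2n$, the second sum is a combination of $1$ and $e^{\pm nt}$. It is odd in $t$, so it is a multiple of $\sinh2z$. The multiple is determined by $f_0=g_0+O(L^2)$, which follows from \eqref{eq:low}.

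Thus at $L=0$ we have $G=\tau z^2/\sinh^2z$ and $F=2t\tau z^2\cosh z/\sinh^2z$. Since $z=nLy/4$, this is \eqref{eq:tilde}. The last assertion follows from \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By \eqref{eq:lead}, the polynomials $1$, $2y^2+1$ and $\nabla_4y^{2j+1}$ ($0\leqslant j<K$) form a basis of the even polynomials of degree at most $2K+2$. The evaluations at $y_0,\dots,y_{K+1}$ form a basis of the dual space. In view of \eqref{eq:moments}, the system \eqref{eq:b} therefore has a unique solution.

By \eqref{eq:blocks}, we have $\sum a_N\bar S_N=\phi\,\mu(F/L)$ and $\sum b_N\bar T_N=\nu(G)$. Insert the formulas of Theorem~\ref{thm:key} into $\mu(F/L)-\nu(G)$. By \eqref{eq:b}, the terms containing $s_1$ and $s_3$ cancel, and what remains is $\sum_{j\geqslant K}(\mu_jh_j-\nu_jh_j')$. So \eqref{eq:h} gives
\begin{equation}\label{eq:main}
\frac1\phi\sum_Na_N\bar S_N-\sum_Nb_N\bar T_N=\frac{\mu_Kf_{K+2}-\nu_Kg_{K+2}}{8K+12}+O(L^{2K+6}).
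\end{equation}
By \eqref{eq:tilde}, the right-hand side equals
\[
\frac{\delta_{K+2}\mu_K-\gamma_{K+2}\nu_K}{8K+12}\Big(\frac{nL}4\Big)^{2K+4}\bar T_0+O(L^{2K+5}).
\]
Multiplication by $\phi=O(L)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Lemma~\ref{lem:V}, $S(M)=\bar S_N+O(L^6)$. Apply Theorem~\ref{thm:second} with $K=0$ and the single weight $a_N=1$. The system \eqref{eq:b} is equivalent to
\[
b_0+\tfrac{17}{16}b_1=\sigma_1,\qquad b_0+\tfrac{41}{16}b_1=-\tfrac12(\sigma_1+\sigma_3).
\]
So $b_0=(99\sigma_1+17\sigma_3)/48$ and $b_1=-(3\sigma_1+\sigma_3)/3$. It remains to insert
\[
\mu_0=64(2N+1)^6c_N^6,\qquad \nu_0=48b_0+567b_1=-468\sigma_1-172\sigma_3.\qedhere
\]
\end{proof}

We next compare the two truncations that make up $\bar T_N$. By Lemma~\ref{lem:V}(i) and \eqref{eq:rec}, there is a series $E\in L^4\cR$ with
\begin{equation}\label{eq:E}
\sum_{r=-m}^{-1}V_r^2=(y-1)^4E(y-2),\qquad \sum_{r=m+1}^{n-1}V_r^2=(y+1)^4E(y+2).
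\end{equation}
By Lemma~\ref{lem:V}(iii), $E$ is even. Thus $E(y)=\sum_{j\geqslant0}e_jy^{2j}$, where $e_j=\kappa_jL^{2j+4}+O(L^{2j+5})$ for some $\kappa_j\in\C$, and
\begin{equation}\label{eq:gapT}
T(Nn+n-1)-T(Nn+m)=(4N+2)^4c_N^4E(4N+3).
\end{equation}
The same argument applied to $(x_r-x_r^{-1})V_r^3$ produces an odd element of $L^6\cR$ in place of $E$. Consequently,
\begin{equation}\label{eq:gapS}
S(n-1)-S(m)=O(L^7).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The case $N=0$ of Corollary~\ref{cor:all} reads
\[
S(M)\equiv\phi\Big(\frac{29}{12}\bar T_0-\frac43\bar T_1+\frac{73}{5760}n^4L^4\bar T_0\Big)\pmod{\Phi_n(q)^6}.
\]
By \eqref{eq:gapT},
\[
T(2n-1)-T(n+m)=\tfrac{81}{16}\big(T(n-1)-T(m)\big)+O(L^6).
\]
It follows that
\[
\frac{29}{12}\bar T_0-\frac43\bar T_1=\frac{55T(m)-26T(n-1)-16T(n+m)}{12}+O(L^6).
\]
By \eqref{eq:blocks}, this series has constant term $\tau$, as does $\bar T_0$. With $\Delta=(1-q^n)^2q^{-n}=4\sinh^2(L/2)$, we have
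\[
\frac{L/2}{\sinh(L/2)}\Big(1+\frac{73n^4L^4}{5760}\Big)=1-\frac\Delta{24}+\frac{73n^4+27}{5760}\Delta^2+O(L^6).
\]
This proves \eqref{eq:first} modulo $\Phi_n(q)^6$.

The denominators of $T$ are coprime to $[n]$, so the right-hand side of \eqref{eq:first} vanishes modulo $[n]$. The left-hand side does too, by \eqref{eq:GS}. The least common multiple of $[n]$ and $\Phi_n(q)^6$ is $[n]\Phi_n(q)^5$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:third}}\label{sec:opt}

In this section we take $\zeta=-e^{\pi\ii/n}$, so that $\zeta^2=e^{2\pi\ii/n}$, and let $n\to\infty$ through odd values. The numbers $\tau,\kappa_j,\eta_j,\theta_j$ now become sequences indexed by $n$. We write $a\asymp b$ if $|a/b|$ is bounded above and below by positive constants for large $n$.

We begin with estimates for the function
\[
\Pi(x)=P(e^{2\pi\ii x/n})=\prod_{j=1}^m\frac{\sin^2(\pi(x+j)/n)}{\sin^2(\pi j/n)}.
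\]
It has period $n$ and satisfies
\begin{equation}\label{eq:Pi}
\Pi(m-x)=\Pi(x),\qquad \Pi(x-1)=\Pi(x)\frac{\sin^2(\pi x/n)}{\cos^2(\pi(x-\frac12)/n)}.
\end{equation}

\begin{lemma}\label{lem:est}
Let $r_*=-\lfloor n/4\rfloor-\frac12$, and fix an integer $d\geqslant1$.
\begin{itemize}
\item[(i)] The sequence $\tau$ grows faster than any power of $n$.
\item[(ii)] On the disc $|x|\leqslant\frac12$ we have $\Pi(x-1)=(\pi x/n)^2n^{2x}u(x)$, where $u$ is holomorphic and bounded uniformly in $n$, and $u(0)\to1$.
\item[(iii)] On the same disc, $\Pi(x-k)/\Pi(x-1)$ is holomorphic and $O(n^{-2d})$, uniformly for integers $k$ with $d<k\leqslant n/4+1$. In particular, $\Pi(r_*)=O(n^{-2d})$.
\item[(iv)] For real $v$, we have $|\Pi(r_*+\ii v)|\leqslant\Pi(r_*)\cosh^2(\pi v)/\cosh^2(\pi v/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $\tau=\sum_{r\bmod n}\Pi(r)^2$. By \eqref{eq:Pi}, $\Pi(r)\asymp n^{2r}$ for fixed $r\geqslant0$. This proves (i). On the disc, Taylor's formula gives
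\[
\log\Pi(x)=2x\sum_{j=1}^m\frac\pi n\cot\frac{\pi j}n+O\bigg(\sum_{j=1}^m\frac1{j^2}\bigg)=2x\log n+O(1),
\]
and (ii) follows from \eqref{eq:Pi}. Next,
\[
\frac{\Pi(x-k)}{\Pi(x-1)}=\prod_{j=1}^{k-1}\frac{\sin^2(\pi(j-x)/n)}{\cos^2(\pi(j+\frac12-x)/n)}.
\]
Each of the first $d$ factors is $O(n^{-2})$, and every factor has modulus at most $1+O(1/n)$. This proves (iii).

Finally, the product of $|\sin(\pi(x+j)/n)|^2$ over all residues $j$ modulo $n$ is $4^{1-n}|\sin\pi x|^2$. When $x$ moves from $r_*$ to $r_*+\ii v$, this product is multiplied by $\cosh^2\pi v$. Each of its factors is multiplied by at least $\cosh^2(\pi v/n)$, and at least one factor is absent from $\Pi$. This proves (iv).
\end{proof}

\begin{lemma}\label{lem:indep}
Consider a finite linear form in
\[
\tau,\qquad \kappa_j\ (j\geqslant0),\qquad \eta_j\ (j\geqslant1),\qquad \theta_j\ (j\geqslant2),
\]
whose coefficients are fixed rational functions in $\Q(n)$, not all zero. Its value is nonzero for all sufficiently large odd $n$.
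\end{lemma}

\begin{proof}
Complex conjugation of the coefficients, combined with $(L,t)\mapsto(-L,-t)$, fixes $y$ and inverts $q_j$ and $x_r$. It therefore fixes $V_r$, $G$, $E$ and $F/L$. So $\tau$ and the $\kappa_j$ are real, while the $\eta_j$ and $\theta_j$ are purely imaginary. We may treat these two groups separately.

We shall use the following consequence of Cauchy's estimates. If $u$ is holomorphic and uniformly bounded on $|x|\leqslant\frac12$, with $u(0)\asymp1$, then for fixed $c>0$ and $d\geqslant0$,
\begin{equation}\label{eq:cauchy}
\text{the coefficient of $x^d$ in $n^{cx}u(x)$ is }\asymp(\log n)^d.
\end{equation}

\emph{The real group.} By \eqref{eq:E} and Lemma~\ref{lem:top},
\[
\sum_{r=-m}^{-1}P(\zeta^{2r}e^t)^2=\frac{\sinh^2z}{z^2}\sum_{j\geqslant0}\kappa_j(2t)^{2j+4}.
\]
Let $\kappa_j^*$ be the coefficient of $t^{2j+4}$ in this series. The passage from $(\kappa_j)$ to $(\kappa_j^*)$ is triangular and invertible over $\Q(n)$. With $t=2\pi\ii x/n$, the left-hand side is $\sum_{k=1}^m\Pi(x-k)^2$. By \eqref{eq:Pi}, the terms $k$ and $m+1-k$ have the same even part. By Lemma~\ref{lem:est}(iii), the terms with $2\leqslant k\leqslant(m+1)/2$ change the term $k=1$ by a holomorphic factor $1+O(1/n)$. So Lemma~\ref{lem:est}(ii) and \eqref{eq:cauchy} give
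\[
\kappa_j^*\asymp n^{2j}(\log n)^{2j}.
\]
The powers of $\log n$ are distinct, and $\tau$ exceeds every power of $n$. Hence one term dominates in any nontrivial form in $\tau$ and the $\kappa_j^*$.

\emph{The imaginary group.} Let $G^{(1)}$ and $F^{(1)}$ be the coefficients of $L$ in $G$ and $F$, with $t$ fixed. By \eqref{eq:tilde}, there is a constant $C$ with
\begin{align*}
G^{(1)}&=C\frac{z^2}{\sinh^2z}+\sum_{j\geqslant1}\eta_j(2t)^{2j},\\
F^{(1)}&=2Ct\frac{z^2\cosh z}{\sinh^2z}+\sum_{j\geqslant1}\theta_j(2t)^{2j+1}.
\end{align*}
Let $k_j(t)$ be the odd primitive of $\sinh^{-2j}z$; it is a polynomial in $\coth z$. Put
\[
\eta_j^*=\Res_{t=0}\frac{k_jG^{(1)}}{t^2}\quad(j\geqslant1),\qquad
\theta_j^*=\Res_{t=0}\frac{F^{(1)}}{t^3\sinh^{2j-1}z}\quad(j\geqslant2).
\]
The terms containing $C$ give derivatives, which have no residue. Since $\theta_1=-\eta_1/2$, the starred numbers arise from $\eta_j$ ($j\geqslant1$) and $\theta_j$ ($j\geqslant2$) by an invertible triangular substitution over $\Q(n)$. It suffices to treat forms in them.

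By Lemma~\ref{lem:top},
\[
\frac{G^{(1)}}{t^2}=\frac d{dt}\psum_r\frac{2r-m}nU_r^2+2\sum_{r\bmod n}\varrho(\zeta^{2r}e^t)U_r^2.
\]
The same formula holds for $F^{(1)}/t^3$, with $(\zeta^{2r-m}e^t-\zeta^{m-2r}e^{-t})U_r^3$ in place of $U_r^2$, and with $3$ in place of the factor $2$. Multiply by $k_j$ or by $\sinh^{1-2j}z$, respectively. The terms of the last sum then become the values at $X=\zeta^{2r}e^t$ of one rational function. This function vanishes at $0$ and $\infty$, and its poles are $n$-th roots of unity. By the residue theorem, the last sum contributes nothing.

Integration by parts now shows that, up to nonzero factors in $\Q(n)$, the numbers $\eta_j^*$ and $\theta_j^*$ are equal to
\[
\Xi=\psum_r\frac{2r-m}nR_r,\qquad R_r=\Res_{s=2\pi\ii r/n}R(s),
\]
where, respectively,
\[
R(s)=\frac{P(e^s)^2}{\sinh^{2j+2}(ns/2)},\qquad
R(s)=\frac{(\zeta^{-m}e^s-\zeta^me^{-s})P(e^s)^3\cosh(ns/2)}{\sinh^{2j+3}(ns/2)}.
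\]
In both cases $R$ has period $2\pi\ii$ and decays exponentially as $\operatorname{Re}s\to\pm\infty$. Also $R(2\pi\ii m/n-s)=R(s)$, so $R_{m-r}=-R_r$.

Let $\Gamma$ be the line $\operatorname{Im}s=2\pi r_*/n$, oriented from left to right. Apply the residue theorem to $R(s)$ and $sR(s)$ in the strip between $\Gamma$ and $\Gamma+2\pi\ii$. This gives $\sum_{r\bmod n}R_r=0$ and
\[
\sum_{r_*<r<r_*+n}\frac{2\pi\ii r}nR_r=-\Omega-\int_\Gamma R(s)\,ds,\qquad
\Omega=\Res_{t=0}\;t\sum_{r\bmod n}R\Big(t+\frac{2\pi\ii r}n\Big).
\]
Comparing the weights in this sum with those in $\Xi$, we obtain
\begin{equation}\label{eq:Xi}
\Xi=-\frac\Omega{\pi\ii}-\frac1{\pi\ii}\int_\Gamma R(s)\,ds+\sum_{r=-m}^{-1}\sgn(r-r_*)R_r.
\end{equation}
We examine the three terms in turn.

By \eqref{eq:trace}, $\Omega$ is $\tau$ times a fixed element of $\Q(n)$. For $\eta_1^*$ this element is $\Res_{t=0}t/\sinh^4z=-8/(3n^2)$, which is nonzero.

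On $\Gamma$ write $s=2\pi\ii(r_*+\ii v)/n$. Then $|\sinh(ns/2)|=\cosh\pi v\geqslant|\cosh(ns/2)|$. By Lemma~\ref{lem:est}(iv), in the two cases ($j\geqslant1$ and $j\geqslant2$, respectively),
\[
|R(s)|\leqslant\frac{\Pi(r_*)^2}{\cosh^4(\pi v/n)},\qquad
|R(s)|\leqslant\frac{4\,\Pi(r_*)^3}{\cosh^4(\pi v/n)}.
\]
So the integral in \eqref{eq:Xi} is $O(n^{-d})$ for every $d$.

Since $R_{-m-1-r}=-R_r$, for large $n$ the last term of \eqref{eq:Xi} has the form $\sum_{1\leqslant k<(m+1)/2}\epsilon_kR_{-k}$, with $|\epsilon_k|\leqslant2$ and $\epsilon_1=2$. Substitute $s=2\pi\ii(x-k)/n$. The factor $\zeta^{-m}e^s-\zeta^me^{-s}$ is bounded for $|x|\leqslant\frac12$, and at $k=1$, $x=0$ its modulus is $|\zeta^3-1|\to2$. By Lemma~\ref{lem:est}(ii) and (iii), the last term of \eqref{eq:Xi} is therefore, in the two cases,
\[
n^{-5}\Res_{x=0}\frac{n^{4x}u(x)}{x^{2j-2}},\qquad n^{-7}\Res_{x=0}\frac{n^{6x}u(x)}{x^{2j-3}},
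\]
with functions $u$ as in \eqref{eq:cauchy}. It vanishes for $\eta_1^*$. For $j\geqslant2$ it is
\begin{equation}\label{eq:orders}
\asymp n^{-5}(\log n)^{2j-3}\quad\text{for $\eta_j^*$},\qquad
\asymp n^{-7}(\log n)^{2j-4}\quad\text{for $\theta_j^*$}.
\end{equation}

Now take a nontrivial form in the starred numbers and insert \eqref{eq:Xi}. If the total coefficient of $\tau$ is a nonzero rational function, that term dominates by Lemma~\ref{lem:est}(i). Otherwise the form involves some number other than $\eta_1^*$. The powers of $\log n$ in \eqref{eq:orders} are pairwise distinct, so one of those terms dominates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Let $Z$ be the difference of the two sides of \eqref{eq:third}, divided by $\phi$. We must show that $Z$ is not $O(L^{2K+6})$.

By \eqref{eq:blocks} and \eqref{eq:gapT}, each $T(\lfloor(jn-1)/2\rfloor)$ is an $L$-adically convergent combination of $g_0,g_1,\dots$ and $e_0,e_1,\dots$, with rational coefficients independent of $n$. For large $n$, the function $C_j(n,e^L)[n]q^{-m}/\phi$ is the specialization of a fixed Laurent series in $L$ over $\Q(n)$. So \eqref{eq:main} and \eqref{eq:tilde} give
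\begin{equation}\label{eq:Z}
Z=\frac{\mu_K}{8K+12}\tilde f_{K+2}+\xi g_0+\sum_{j\geqslant1}\xi_j\tilde g_j+\sum_{j\geqslant0}\xi_j'e_j+O(L^{2K+6}),
\end{equation}
where the sums are finite and $\xi,\xi_j,\xi_j'$ are fixed elements of $\Q(n)[L,L^{-1}]$.

Assign to $L$, $g_0$, $\tilde g_j$, $e_j$ and $\tilde f_{K+2}$ the weights $1$, $0$, $2j+1$, $2j+4$ and $2K+5$, respectively. Let $w$ be the least weight of a term occurring in \eqref{eq:Z}. Since $\mu_K\neq0$, we have $w\leqslant2K+5$. The coefficient of $L^w$ in $Z$ is a nontrivial linear form in $\tau$, the $\eta_j$, the $\kappa_j$ and $\theta_{K+2}$. By Lemma~\ref{lem:indep}, it is nonzero for all large odd $n$. This proves \eqref{eq:third}.

For the last assertion, take the single weight $a_0=1$, for which $\mu_0=64$, and use \eqref{eq:gapS}.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

Theorem~\ref{thm:first} contains \eqref{eq:GS} and \eqref{eq:wei1}. Indeed, the last fraction in \eqref{eq:first} is $g_0-g_1+O(L^4)$, while $T(m)=g_0+g_1+O(L^4)$. By \eqref{eq:tilde}, the fraction therefore equals $(1+n^2L^2/24)T(m)+O(L^3)$.

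The same expansions show that $T(m)$ alone cannot give more than \eqref{eq:wei1}. Consider $S(m)-[n]q^{-m}C(n,q^n)T(m)$ with $C\in\Q(X,Y)$, divide it by $\phi$, and expand as in \eqref{eq:Z}. Either a term of weight at most $0$ occurs, or $C(X,1)=1$ and the term $-2\tilde g_1$ of weight $3$ occurs. By Lemma~\ref{lem:indep}, the difference is not divisible by $\Phi_n(q)^5$ for large $n$.

Theorem~\ref{thm:third} concerns coefficients that are rational in $n$ and $q^n$, as in \eqref{eq:GS}, \eqref{eq:wei1} and \eqref{eq:first}. It makes no claim about right-hand sides of other shapes, and we leave two questions open.

\begin{problem}
Does Theorem~\ref{thm:third} remain true if the coefficients may also depend rationally on $q$, or if $q$-harmonic sums are allowed in the summands of $T$, as in \eqref{eq:wei2}?
\end{problem}

\begin{problem}
What are the optimal exponents for the companion congruence \cite[Thm.~2.2]{GS}, which relates fifth powers to cubes?
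\end{problem}

\begin{thebibliography}{99}

\bibitem{Dwork} B. Dwork, $p$-adic cycles, {\em Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{37} (1969), 27--115.

\bibitem{GR} G. Gasper and M. Rahman, {\em Basic Hypergeometric Series}, second edition, Cambridge University Press, Cambridge, 2004.

\bibitem{Guo} V.J.W. Guo, $q$-Analogues of Dwork-type supercongruences, {\em J. Math. Anal. Appl.} \textbf{487} (2020), Art.~124022.

\bibitem{GS} V.J.W. Guo and M.J. Schlosser, Some $q$-supercongruences from transformation formulas for basic hypergeometric series, {\em Constr. Approx.} \textbf{53} (2021), 155--200; arXiv:1812.06324.

\bibitem{GZ1} V.J.W. Guo and W. Zudilin, A $q$-microscope for supercongruences, {\em Adv. Math.} \textbf{346} (2019), 329--358.

\bibitem{GZ2} V.J.W. Guo and W. Zudilin, Dwork-type supercongruences through a creative $q$-microscope, {\em J. Combin. Theory Ser. A} \textbf{178} (2021), Art.~105362.

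\bibitem{HMZ} Q.-H. Hou, Y.-P. Mu, and D. Zeilberger, Polynomial reduction and supercongruences, {\em J. Symbolic Comput.} \textbf{103} (2021), 127--140; arXiv:1907.09391.

\bibitem{KJ} L. Karmakar and A. Jana, $q$-Supercongruences modulo the third and fifth powers of a cyclotomic polynomial, preprint, 2026; arXiv:2610.11778.

\bibitem{Kilbourn} T. Kilbourn, An extension of the Ap\'ery number supercongruence, {\em Acta Arith.} \textbf{123} (2006), 335--348.

\bibitem{Long} L. Long, Hypergeometric evaluation identities and supercongruences, {\em Pacific J. Math.} \textbf{249} (2011), 405--418.

\bibitem{LTYZ} L. Long, F.-T. Tu, N. Yui, and W. Zudilin, Supercongruences for rigid hypergeometric Calabi--Yau threefolds, {\em Adv. Math.} \textbf{393} (2021), Art.~108058.

\bibitem{Hamme} L. Van Hamme, Some conjectures concerning partial sums of generalized hypergeometric series, in: {\em $p$-Adic Functional Analysis} (Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. \textbf{192}, Dekker, New York, 1997, 223--236.

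\bibitem{Wei1} C. Wei, Some $q$-supercongruences modulo the fourth power of a cyclotomic polynomial, {\em J. Combin. Theory Ser. A} \textbf{182} (2021), Art.~105469; arXiv:2005.14196.

\bibitem{Wei2} C. Wei, $q$-Supercongruences from Jackson's ${}_8\phi_7$ summation and Watson's ${}_8\phi_7$ transformation, {\em J. Combin. Theory Ser. A} \textbf{204} (2024), Art.~105853; arXiv:2104.07025.

\end{thebibliography}
\end{document}
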